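\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{hyp}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\bcite}[1]{{\bf\cite{#1}}}

\title{Polynomial paths and the strong\\ Poincar\'e-Birkhoff-Witt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Petracci's strong Poincar\'e-Birkhoff-Witt theorem for Lie superalgebras over a commutative superring, nilpotent case included. It consists of the Leibniz rule for polynomial paths and one filtration lemma, applied twice. Her representation by coderivations arises as a quotient module, so that its commutation relations need no verification.
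\end{abstract}

\section{Introduction}

Let $\g$ be a Lie superalgebra over a commutative superring $\K$, with no freeness or flatness assumption. Suppose that $\K$ contains $\Q$, or that $\g$ is $N$-nilpotent and $\frac12,\dots,\frac1N\in\K$. E.~Petracci (\bcite{Pet}, theorems 5.3, 5.5 and 8.1) proved that the series
\[
\varphi_1(z)=\frac{z}{e^z-1}
\]
defines a representation of $\g$ by coderivations of the symmetric algebra $S(\g)$. She deduced that the resulting symbol map $\sigma:U(\g)\to S(\g)$ is a filtered isomorphism which commutes with automorphisms and derivations. We give a simpler proof of these results, under the same hypotheses (theorems \ref{tmPBW} and \ref{tmBer}).

A representation of $\g$ on $S(\g)$ yields the Poincar\'e-Birkhoff-Witt theorem as soon as each $a\in\g$ acts as multiplication by $a$, up to terms of lower degree. The whole difficulty is to construct such a representation. We start from the formula
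\[
\rho(u)=(\text{multiplication by }u')+\ad u ,
\]
where $u$ is a polynomial path in $\g$ with $u(0)=0$. By the Leibniz rule, it defines a representation of a Lie superalgebra $L$ of such paths. Now $\g=L/I$, where $I$ is the ideal of closed paths, so $\g$ acts on the coinvariants of $I$. Lemma \ref{lemFree} shows that these coinvariants are $S(\g)$. The same lemma then shows that $\sigma$ is an isomorphism.

This argument occupies sections \ref{secAlg}--\ref{secPBW}. It uses no bases, free Lie algebras, coalgebras or power series, and it treats the two hypotheses together. The series $\varphi_1$ appears only afterwards, in section \ref{secCod}, where we compute the representation by solving a first order linear differential equation.

Petracci also characterized by a functional equation all the series which give representations. We do not need this criterion, but for completeness we include an abridged proof of it in section \ref{secEq}.

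The representation $\rho$ is an instance of a construction of Guin and Oudom (\bcite{OG}), and the picture of paths modulo loops is that of Duistermaat and Kolk (\bcite{DK}). Earlier work is discussed in remark \ref{remHist}.

\section{Symmetric and enveloping algebras}\label{secAlg}

Superrings, modules and Lie superalgebras are as in \bcite{Pet}. All modules and submodules are $\Z/2\Z$-graded, $p(a)$ is the parity of $a$, and commutators, derivations and tensor products follow the rule of signs. We write $a^L$ for left multiplication by $a$, and $S^{\le n}(V)=\bigoplus_{k\le n}S^k(V)$. In this section we assume $\frac12\in\K$.

Let $\h$ be a Lie superalgebra and $j:\h\to U(\h)$ the canonical map. Let $U_n(\h)$ be the span of the products of at most $n$ elements of $j(\h)$. The defining relations of $U(\h)$ make $\gr U(\h)$ commutative, so $j$ induces a surjective morphism
\[
\tilde\jmath:S(\h)\to\gr U(\h).
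\]

\begin{Def}[\bcite{Pet}]\label{defStrong}
The {\it strong Poincar\'e-Birkhoff-Witt theorem} holds for $\h$ if there is an isomorphism of modules $\beta:S(\h)\to U(\h)$ with $\beta(S^n(\h))\subseteq U_n(\h)$ and $\gr\beta=\tilde\jmath$, commuting with all automorphisms and derivations of $\h$.
\end{Def}

\begin{lemma}\label{lemFree}
Let $d:\h\to V$ be an even injective linear map, and suppose that $V=d(\h)\oplus W$. Let $\rho$ be a representation of $\h$ on $S(V)$ such that, for each $u\in\h$, the operator $\rho(u)-d(u)^L$ preserves every $S^{\le n}(V)$. Then
\[
\mu:U(\h)\otimes S(W)\to S(V),\qquad A\otimes s\mapsto\rho(A)s
\]
is bijective. More precisely, let $F_n$ be the span of the $A\otimes s$ with $A\in U_i(\h)$, $s\in S^k(W)$ and $i+k\le n$. Then $\mu$ maps $F_n$ bijectively onto $S^{\le n}(V)$.
\end{lemma}

\begin{proof}
For $u_1,\dots,u_i\in\h$ and $s\in S^k(W)$, the hypothesis gives
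\[
\rho(u_1)\cdots\rho(u_i)s\equiv d(u_1)\cdots d(u_i)\,s \pmod{S^{\le i+k-1}(V)} .
\]
So $\mu(F_n)\subseteq S^{\le n}(V)$, and the composite
\[
\bigoplus_{i+k=n}S^i(\h)\otimes S^k(W)\xrightarrow{\ \tilde\jmath\otimes\id\ }F_n/F_{n-1}\xrightarrow{\ \gr\mu\ }S^n(V)
\]
is the canonical isomorphism given by $V\simeq\h\oplus W$. The first arrow is onto, hence both arrows are bijective. The lemma follows by induction on $n$, starting from $F_{-1}=0$.
\end{proof}

\section{Representations defined by paths}\label{secPaths}

Let $C^1=\g$ and $C^{n+1}=[\g,C^n]$. The Jacobi identity gives $[C^m,C^n]\subseteq C^{m+n}$. One calls $\g$ {\it $N$-nilpotent} if $C^{N+1}=0$. In this section and the next we make the following assumption.

\begin{hyp}\label{H}
Either $\K\supseteq\Q$, or $\g$ is $N$-nilpotent for some $N\ge2$ and $\frac12,\dots,\frac1N\in\K$.
\end{hyp}

Thus $2$ is invertible, and $n$ is invertible whenever $C^n\ne0$. In the Lie superalgebra $\g[t]$, with $t$ even, we set
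\[
V=\bigoplus_{n\ge1}C^nt^{n-1},\qquad L=\bigoplus_{n\ge1}C^nt^{n},\qquad I=\{u\in L\mid u(1)=0\}.
\]
Then $L$ is a subalgebra and $[L,V]\subseteq V$. The morphism $u\mapsto u(1)$ identifies $L/I$ with $\g$, and $L=I\oplus t\g$. By hypothesis \ref{H}, the derivative $u\mapsto u'$ is a bijection from $L$ onto $V$. It carries the last decomposition to
\begin{equation}\label{eqV}
V=I'\oplus\g .
\end{equation}
In particular $S(\g)$ is a subalgebra of $S(V)$.

For $u\in L$, let $\ad_u$ be the derivation of $S(V)$ extending the endomorphism $[u,\cdot\,]$ of $V$. It preserves degrees. We define
\[
\rho(u)=(u')^L+\ad_u .
\]

\begin{lemma}\label{lemRho}
The map $\rho$ is a representation of $L$ on $S(V)$.
\end{lemma}

\begin{proof}
Multiplications commute with each other, and $[\ad_u,v^L]=[u,v]^L$ for $v\in V$. Hence, for $u,v\in L$,
\[
[\rho(u),\rho(v)]=\big([u',v]+[u,v']\big)^L+\ad_{[u,v]}=\rho([u,v]).\qedhere
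\]
\end{proof}

\begin{lemma}\label{lemSplit}
We have
\begin{equation}\label{eqSplit}
S(V)=S(\g)\oplus\rho(I)S(V),
\end{equation}
and the projection $\pi$ on the first summand maps $S^{\le n}(V)$ into $S^{\le n}(\g)$.
\end{lemma}

\begin{proof}
By (\ref{eqV}), lemma \ref{lemFree} applies with $\h=I$, $d(u)=u'$ and $W=\g$. So $\mu:U(I)\otimes S(\g)\to S(V)$ is a filtered isomorphism of $U(I)$-modules. It carries the decomposition induced by $U(I)=\K\oplus j(I)U(I)$ to (\ref{eqSplit}). If $\epsilon:U(I)\to\K$ is the augmentation, then $\pi=(\epsilon\otimes\id)\circ\mu^{-1}$, and $\epsilon\otimes\id$ maps $F_n$ into $S^{\le n}(\g)$.
\end{proof}

Since $I$ is an ideal, $\rho(I)S(V)$ is stable under $\rho(L)$. Therefore $L/I=\g$ acts on the quotient $S(V)/\rho(I)S(V)$, which $\pi$ identifies with $S(\g)$. We have proved the following.

\begin{tm}\label{tmRep}
There is a representation $a\mapsto\Phi^a$ of $\g$ on $S(\g)$ such that
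\begin{equation}\label{eqDef}
\Phi^{u(1)}s=\pi\big(\rho(u)s\big),\qquad u\in L,\ s\in S(\g).
\end{equation}
In particular, taking $u=ta$,
\begin{equation}\label{eqPhi}
\Phi^as=as+\pi(\ad_{ta}s).
\end{equation}
\end{tm}

\begin{ex}
For $b\in C^2$, the path $u=\frac12(t^2-t)b$ lies in $I$, and $\rho(u)1=tb-\frac12b$. So $\pi(tb)=\frac12b$, and $\Phi^{a_1}a_2=a_1a_2+\frac12[a_1,a_2]$ for $a_1,a_2\in\g$.
\end{ex}

\section{The Poincar\'e-Birkhoff-Witt theorem}\label{secPBW}

We extend $\Phi$ to $U(\g)$ and define the {\it symbol map}
\[
\sigma:U(\g)\to S(\g),\qquad \sigma(A)=\Phi(A)1 .
\]

\begin{tm}\label{tmPBW}
Under hypothesis \ref{H}:

i) $\sigma$ maps each $U_n(\g)$ bijectively onto $S^{\le n}(\g)$, and $\gr\sigma$ is the inverse of $\tilde\jmath$;

ii) $\sigma$ commutes with every derivation of $\g$, and with every morphism between Lie superalgebras satisfying hypothesis \ref{H}.

Thus the strong Poincar\'e-Birkhoff-Witt theorem holds for $\g$, with $\beta=\sigma^{-1}$.
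\end{tm}

\begin{proof}
i) By (\ref{eqPhi}) and lemma \ref{lemSplit}, $\Phi^a-a^L$ preserves every $S^{\le n}(\g)$. We apply lemma \ref{lemFree} to $\Phi$, with $\h=V=\g$, $d=\id$ and $W=0$. Here $\mu=\sigma$, and the two arrows in the proof of the lemma are $\tilde\jmath$ and $\gr\sigma$.

ii) A homogeneous derivation $D$ of $\g$ preserves each $C^n$. Acting on coefficients, it preserves $V$, $L$, $I$ and commutes with $d/dt$. Its extension to a derivation of $S(V)$ therefore satisfies $[D,\rho(u)]=\rho(Du)$. So $D$ preserves both summands of (\ref{eqSplit}), and commutes with $\pi$. By (\ref{eqDef}) we get $[D,\Phi^a]=\Phi^{Da}$. As $D1=0$, this gives $D\sigma=\sigma D$.

Likewise, a morphism $f$ respects $V$, $L$, $I$, and the induced morphism of symmetric algebras satisfies $f\rho(u)=\rho(fu)f$. So $f$ respects (\ref{eqSplit}) and commutes with $\pi$. Hence $f\Phi^a=\Phi^{fa}f$, and $f\sigma=\sigma f$ because $f1=1$.
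\end{proof}

When $\K\supseteq\Q$, the next statement identifies $\beta$ with the usual symmetrization. The signs $\pm$ are those produced by reordering $a_1\cdots a_n$ in $S(\g)$.

\begin{Cor}
For $a_1,\dots,a_n\in\g$,
\[
n!\,\beta(a_1\cdots a_n)=\sum_{\tau\in\Sigma_n}\pm j(a_{\tau(1)})\cdots j(a_{\tau(n)}).
\]
\end{Cor}

\begin{proof}
In $\sum_i\pm\ad_{ta_i}(a_1\cdots\widehat{a_i}\cdots a_n)$, the terms containing $t[a_i,a_k]$ and $t[a_k,a_i]$ cancel. So (\ref{eqPhi}) gives $\sum_i\pm\Phi^{a_i}(a_1\cdots\widehat{a_i}\cdots a_n)=n\,a_1\cdots a_n$. By induction on $n$, the symbol of the right-hand side of the statement is $n!\,a_1\cdots a_n$.
\end{proof}

\begin{Rem}[\bf Historical note]\label{remHist}
Over a $\Q$-algebra the theorem is due to Cohn (\bcite{Coh}), and in the graded setting to Quillen (\bcite{Qui}). They treat free Lie algebras first and then pass to quotients; \bcite{Lak} is a recent account of proofs of this kind. Deligne and Morgan (\bcite{DM}) define a product on $S(\g)$ recursively and check its relations by induction. Petracci (\bcite{Pet}) writes down the operators $\Phi^a$ and reduces their relations to a functional equation. Three further derivations of the formula for these operators are given in \bcite{DMSS}. The nilpotent case is due, for $N=2$, to Nouaz\'e and Revoy (\bcite{NR}) and to El-Agawany and Micali (\bcite{ElM}), and for general $N$ to Petracci. An earlier version of \bcite{Lak} derives it by transfer from free nilpotent Lie algebras over $\Q$.

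Several ingredients of our proof are known. The derivative is a bijective $1$-cocycle $L\to V$, that is, a pre-Lie structure on $L$; such structures on paths go back to Agrachev and Gamkrelidze (\bcite{AG}). Lemma \ref{lemRho} and the case $W=0$ of lemma \ref{lemFree} amount to the Guin-Oudom theorem for pre-Lie algebras (\bcite{OG}; see \bcite{Sch} and \bcite{Gri} for general rings). Zusmanovich (\bcite{Zus}) uses the cocycle $t\,d/dt$ on truncated current algebras to construct faithful representations. Duistermaat and Kolk (\bcite{DK}) prove Lie's third theorem by forming a quotient of a group of paths. Fiorenza and Manetti (\bcite{FM}) obtain Bernoulli numbers from polynomial paths by homotopy transfer, which is close in spirit to section \ref{secCod}.

The step we have not found in the literature is lemma \ref{lemSplit}, together with the choice of $L$ adapted to the lower central series. It carries the easy pre-Lie theorem over to $\g$ itself, without symmetrizing and hence without inverting all integers.
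\end{Rem}

\section{Universal representations by coderivations}\label{secCod}

We now show that $\Phi$ is Petracci's representation, so that $\sigma$ is her symbol map.

\subsection{Formal vector fields}

Here we recall the notation of \bcite{Pet}, for arbitrary $\K$ and $\g$. Let $\Delta s=\sum s_{(1)}\otimes s_{(2)}$ be the comultiplication of $S(\g)$, for which $\g$ is primitive. For a module $P$ we set $P_x=\Hom(S(\g),P)$. An element $b\in P$ is identified with the {\it constant} map which sends $1$ to $b$ and vanishes in positive degrees.

An even bilinear map $B$ extends to these spaces by $B(F,G)=B\circ(F\otimes G)\circ\Delta$. Multilinear identities are preserved, because $\Delta$ is coassociative and cocommutative. So $\g_x$ is a Lie superalgebra, and $S(\g)_x$ is a commutative superalgebra, with product written $*$.

Let $x\in\g_x$ be the projection of $S(\g)$ on $\g$. For $a\in\g$, the map $(\ad x)^n(a)$ vanishes on $S^k(\g)$ for $k\ne n$, and has values in $C^{n+1}$. For $\varphi\in\K_0[[z]]$ we may therefore define
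\[
\varphi^a=\varphi(\ad x)(a)\in\g_x,\qquad \Phi_\varphi^a=\id*\varphi^a=\varphi^a*\id .
\]
These maps are {\it universal}: they commute with morphisms of Lie superalgebras. If $\g$ is $N$-nilpotent, they involve only $\varphi$ modulo $z^N$.

For any $\xi\in\g_x$ we have
\[
\Delta\big((\xi*\id)(s)\big)=\sum\big(\xi(s_{(1)})\otimes1+1\otimes\xi(s_{(1)})\big)(s_{(2)}\otimes s_{(3)}).
\]
By cocommutativity, this says that $\xi*\id$ is a coderivation. Moreover $x\circ(\xi*\id)=\xi$.

\subsection{Computation of $\Phi$}

\begin{tm}\label{tmBer}
Under hypothesis \ref{H}, $\Phi^a=\Phi^a_{\varphi_1}$ for all $a\in\g$. Hence $\Phi_{\varphi_1}$ is a universal representation by coderivations. (In the nilpotent case, $\varphi_1$ is taken modulo $z^N$.)
\end{tm}

\begin{proof}
For $u\in L$ and $s\in S(\g)$, the derivation $\ad_u$ is given by $\ad_us=\sum[u,x(s_{(1)})]\,s_{(2)}$. So for every $w\in L_x$,
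\begin{equation}\label{eqGauge}
\sum\rho\big(w(s_{(1)})\big)s_{(2)}=\big((w'-[x,w])*\id\big)(s),
\end{equation}
where the bracket is taken in $\g[t]_x$ and the product in $S(V)_x$.

We choose $w$ so that $w'-[x,w]$ does not depend on $t$. The series
\[
q(t,z)=\frac{e^{tz}-1}{e^z-1}=\sum_{n\ge0}q_n(t)z^n
\]
satisfies
\[
q(0,z)=0,\qquad q(1,z)=1,\qquad \frac{\partial q}{\partial t}-zq=\varphi_1(z).
\]
Dividing its numerator and denominator by $z$, we see that $q_n$ has degree at most $n+1$. We also see that the coefficients of $q_n$, and the coefficient of $z^n$ in $\varphi_1$, lie in $\Z[1/(n+1)!]$. As $(\ad x)^n(a)$ has values in $C^{n+1}$, the formula
\[
w=\sum_nq_n(t)\,(\ad x)^n(a)
\]
defines an element of $L_x$; in the nilpotent case the sum is over $n<N$. Its value at $t=1$ is the constant $a$, and $w'-[x,w]=\varphi_1^a$.

Now apply $\pi$ to (\ref{eqGauge}). By (\ref{eqDef}), the left-hand side becomes $\Phi^as$. The right-hand side is $\Phi^a_{\varphi_1}s$, which already lies in $S(\g)$.
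\end{proof}

\begin{Rem}
For $c\in\K_0^\times$, let $\varphi_c(z)=c\,\varphi_1(z/c)$. Conjugating $\Phi$ by the operator which acts as $c^n$ on $S^n(\g)$ gives $\Phi_{\varphi_c}$. So this too is a universal representation by coderivations.
\end{Rem}

\section{The functional equation}\label{secEq}

In this section $\K$ is any commutative superring. The results are Petracci's (\bcite{Pet}, sections 4 and 5), and they are not used above. We follow her method, with a shorter computation of the commutator and with triangular matrices in place of free Lie algebras. For $\varphi\in\K_0[[z]]$ let
\[
\omega(y,z)=\varphi(y)\frac{\varphi(y+z)-\varphi(z)}{y}+\varphi(z)\frac{\varphi(y+z)-\varphi(y)}{z}+\varphi(y+z).
\]
For $a,b\in\g$ we write $(y^rz^s:a,b)=[(\ad x)^r(a),(\ad x)^s(b)]$, and extend this linearly to series. By the Jacobi identity, $\ad x$ acts on such expressions as multiplication by $y+z$.

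\begin{lemma}\label{lemComm}
We have $[\Phi_\varphi^a,\Phi_\varphi^b]-\Phi_\varphi^{[a,b]}=-(\omega:a,b)*\id$.
\end{lemma}

\begin{proof}
Set $\partial_aF=(-1)^{p(a)p(F)}F\circ\Phi^a_\varphi$. Since $\Phi^a_\varphi$ is a coderivation, $\partial_a$ is a derivation of $\g_x$ and of $S(\g)_x$. It kills constants, and satisfies $\partial_ax=\varphi^a$ and $\partial_a\id=\varphi^a*\id$. With $\eta=(-1)^{p(a)p(b)}$, we get
\[
\Phi^a_\varphi\circ\Phi^b_\varphi=\eta\,\partial_b(\varphi^a*\id)=(\eta\,\partial_b\varphi^a+\varphi^a*\varphi^b)*\id .
\]
As $*$ is commutative, $[\Phi^a_\varphi,\Phi^b_\varphi]=(\eta\,\partial_b\varphi^a-\partial_a\varphi^b)*\id$. Next,
\[
\partial_a\big((\ad x)^n(b)\big)=\sum_{i+k=n-1}(\ad x)^i[\varphi^a,(\ad x)^k(b)]=\Big(\varphi(y)\frac{(y+z)^n-z^n}{y}:a,b\Big).
\]
So the first term of $\omega$ represents $\partial_a\varphi^b$. By antisymmetry, the second represents $-\eta\,\partial_b\varphi^a$. The third represents $\varphi^{[a,b]}$.
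\end{proof}

\begin{tm}
Let $N\ge2$.

i) $\Phi_\varphi$ is a representation for all $N$-nilpotent Lie $\K$-superalgebras if and only if $\omega$ has no term of degree $\le N-2$. It is a representation for all Lie $\K$-superalgebras if and only if $\omega=0$.

ii) Suppose that $c=\varphi(0)$ is invertible. The first condition then holds if and only if $N!$ is invertible and $\varphi\equiv\varphi_c \bmod z^N$. The second holds if and only if $\K\supseteq\Q$ and $\varphi=\varphi_c$.
\end{tm}

\begin{proof}
i) Sufficiency follows from lemma \ref{lemComm}, since $(y^rz^s:a,b)$ has values in $C^{r+s+2}$.

Conversely, fix $r,s\ge0$ and put $m=r+s+2$. Let $\g$ consist of the strictly upper triangular matrices of size $m+1$ over $\K$; it is $m$-nilpotent. Let $e_i=E_{i,i+1}$ for $1\le i\le m$, and take $a=e_{r+1}$, $b=e_{r+2}$. If $\Phi_\varphi$ is a representation of $\g$, composing the identity of lemma \ref{lemComm} with $x$ gives $(\omega:a,b)=0$.

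Evaluate this on the product of the $r+s$ remaining $e_i$. To obtain a nonzero bracket, the elements applied to $a$ must be $e_r,e_{r-1},\dots$ in this order, and those applied to $b$ must be $e_{r+3},e_{r+4},\dots$ in this order. So just one term survives. It equals $(-1)^s\omega_{rs}E_{1,m+1}$, where $\omega_{rs}$ is the coefficient of $y^rz^s$ in $\omega$. Hence $\omega_{rs}=0$. This proves both assertions.

ii) Let $f(z)=1+z/\varphi(z)=\sum f_kz^k$, so that $f_1=1/c$. We have
\[
\frac{yz\,\omega(y,z)}{\varphi(y)\varphi(z)\varphi(y+z)}=f(y)f(z)-f(y+z).
\]
The first condition thus says that $f(y)f(z)=f(y+z)$ in degrees $\le N$. Comparing the coefficients of $yz^{k-1}$ gives $kf_k=f_{k-1}/c$, whence $k!\,f_k=c^{-k}$ for $k\le N$. So $N!$ is invertible and $f\equiv e^{z/c}\bmod z^{N+1}$, which means $\varphi\equiv\varphi_c\bmod z^N$. The converse is the addition formula for the exponential. Letting $N$ vary gives the last assertion.
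\end{proof}

\end{document}
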